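# A short proof of the Mayer–Ndiaye theorem on Escobar's Riemann mapping problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof that a compact manifold with boundary and positive Sobolev quotient carries a conformal scalar-flat metric with constant boundary mean curvature. The only test function is the cut-off standard bubble. The proof uses no corrected bubbles, Green's functions, interaction expansions or positive mass theorem. It covers all dimensions $n\ge3$, with no umbilicity assumption.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge 3$ with nonempty boundary. Put
$$m=n-1,\qquad q=\frac{2m}{m-1},\qquad c_n=\frac{n-2}{4m}.$$
Let $R_g$ be the scalar curvature and $H_g=\operatorname{div}\nu$ the mean curvature, where $\nu$ is the outer unit normal. Define
$$E_g(u)=\int_M\big(|\nabla u|^2+c_nR_gu^2\big)\,dV+2c_n\int_{\partial M}H_gu^2\,d\sigma,\qquad Q=\inf_{u>0}\frac{E_g(u)}{\|u\|_{L^q(\partial M)}^2}.$$
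The number $Q$ is a conformal invariant.

**Theorem.** *If $Q>0$, then $g$ is conformal to a scalar-flat metric in which $\partial M$ has constant mean curvature.*

The main theorem of Mayer and Ndiaye [MN, Theorem 1.1] is the case where $n\ge6$ and $\partial M$ is umbilic. Escobar [E1] showed that the infimum is attained if $-\infty<Q<Q(B^n)$. Hence the Theorem gives the required metric whenever $Q>-\infty$. This condition is also necessary, since $R_g=0$ implies $Q>-\infty$.

### Previous proofs

Escobar [E1, E2], Marques [M1, M2] and Almaraz [A1] solved the problem in many cases by proving $Q<Q(B^n)$. For umbilic boundaries and $n\ge6$, S. Chen [C] constructed corrected bubbles, following Brendle [Br]. Her construction solves a weighted elliptic system for a vector field, uses a long second-variation identity, and glues the result to a Green's function. It gives the strict inequality unless the Weyl tensor vanishes to high order along $\partial M$.

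There are two known ways to finish. Mayer and Ndiaye expand the energy of sums of Chen's bubbles and apply the barycenter method of Bahri and Coron [BC]. Alternatively, [C] reduces the remaining case to the positive mass theorem, for which see Brendle and Wang [BW] in arbitrary dimension. Both proofs rest on Chen's construction. Recent work of H. Chen and Ma [CM] treats general potentials on closed manifolds, but its new argument requires a potential that somewhere exceeds the conformal one.

### What is new

The Theorem is known. The contribution is the proof, which has three parts.

1. **Uncorrected bubbles suffice (§3).** Instead of studying the Taylor series of $g$ at one point, we flatten $g$ along the whole boundary, one normal order at a time. Apart from the Weyl tensor of the boundary, each obstruction is a single matrix, whose effect on the energy is a one-variable integral. If there is no solution, we obtain bubbles of scale $\varepsilon$ with energy excess $O(\varepsilon^{m/2})$.

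2. **We add volume densities instead of functions (§4).** The Cauchy–Schwarz and Hölder inequalities and a packing bound then give an energy estimate uniform in the number of bubbles. This replaces all interaction expansions. It also tolerates the excess $\varepsilon^{m/2}$, where [MN] needs $\varepsilon^{n-2}$.

3. **The topology is done on probability measures (§§5–6).** No parametrization of functions near sums of bubbles is needed. The required property of barycenter spaces is proved here, from the contractibility of a cone.

The induction on the number of bubbles is the idea of [BC]. Using it with crude bubbles is in the spirit of Bahri and Brezis [BB]. Measures are also used to locate concentration in [CM]. The determinant normalization and identity (4) below are used in [Br, C]. For $k=1,2$, Lemma 2(b) corresponds to computations of Escobar and Marques. The pointwise inequality in §4 is a form of the well-known hidden convexity of the Dirichlet integral; see [BF].

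### Results quoted

Write $z=(x,t)\in\mathbb R^m\times[0,\infty)=\mathbb R^n_+$. The standard bubble is the harmonic function
$$v_\varepsilon(z)=\text{const}\cdot\Big(\frac{\varepsilon}{|x|^2+(t+\varepsilon)^2}\Big)^{\frac{n-2}2},\qquad\text{normalized by }\int_{t=0}v_\varepsilon^q\,dx=1 .$$
Put $v=v_1$ and $S=\int_{\mathbb R^n_+}|\nabla v|^2$. For $b\in C^\infty(\partial M)$, consider
$$\Delta u=0\ \text{ in }M,\qquad \partial_\nu u+bu=u^{q-1}\ \text{ on }\partial M,\tag{1}$$
with its functional
$$I(u)=\tfrac12\int_M|\nabla u|^2+\tfrac12\int_{\partial M}bu^2-\tfrac1q\int_{\partial M}|u|^q.$$
We use two standard analytic facts, valid for every $g$ and $b$.

**Regularity** (Cherrier [Ch] and the maximum principle). A nonzero nonnegative weak solution of (1) is smooth and positive.

**Struwe's decomposition** ([St]; in this setting, the main theorem of [A2]). Suppose $u_\ell\ge0$, $I(u_\ell)$ is bounded, and $I'(u_\ell)\to0$ in $H^1(M)^*$. Then, along a subsequence and for some integer $p\ge0$,
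$$u_\ell=u_\infty+\sum_{i=1}^p\Phi_{i,\ell}+o(1)\ \text{ in }H^1(M),\qquad I(u_\ell)\to I(u_\infty)+\frac{pS^m}{2m}.$$
Here $u_\infty\ge0$ solves (1). The $\Phi_{i,\ell}\ge0$ are cut-off bubbles, with $\Phi_{i,\ell}^q\,d\sigma\rightharpoonup S^m\delta_{a_i}$ for points $a_i\in\partial M$ that need not be distinct.

Everything else we use is textbook material: linear elliptic theory, the Weyl–Schouten and Liouville theorems of conformal geometry, and algebraic topology from [H, Sp].

## 2. Descent

Since $Q>0$ and the first eigenfunction of $E_g$ relative to $L^2(M)$ is positive up to the boundary, the first eigenvalue is positive. Using this eigenfunction as a conformal factor gives a metric with $R>0$ and $H=0$. In that metric, the solution of $-\Delta w+c_nRw=0$, $\partial_\nu w=1$ is positive by the maximum principle. After a second conformal change we may therefore assume $R_g=0$ and $H_g>0$. Then
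$$E(u):=E_g(u)=\int_M|\nabla u|^2+\int_{\partial M}bu^2,\qquad b=2c_nH_g>0,$$
and the bilinear form $E(\cdot,\cdot)$ is an equivalent inner product on $H^1(M)$.

A positive solution $u$ of (1) gives the required metric $u^{4/(n-2)}g$. **From now on we assume that (1) has no nonzero nonnegative solution**, and we derive a contradiction.

Let $\mathcal P$ be the space of probability measures on $\partial M$. Its weak topology is induced by the norm $\|\cdot\|$ dual to $C^1(\partial M)$. The symmetric product $(\partial M)^p/\mathfrak S_p$ embeds in $\mathcal P$ as
$$\mathrm{Sym}_p=\Big\{\tfrac1p\textstyle\sum_{i=1}^p\delta_{a_i}:a_i\in\partial M\Big\}.$$
Put
$$\Sigma=\Big\{u\in H^1(M):u\ge0,\ \int_{\partial M}u^q=1\Big\},\qquad J(u)=\Big(\frac{E(u)}S\Big)^m,\qquad \pi(u)=u^q\,d\sigma .$$
By the trace inequality, $\pi:\Sigma\to\mathcal P$ is continuous and $\inf_\Sigma J>0$.

**Lemma 1.** *There is a continuous map $T:\Sigma\to\Sigma$, homotopic to the identity through maps that do not increase $J$, such that the following hold.*

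*(a) $J\ge1$ on $\Sigma$.*

*(b) If $[c,c']$ contains no integer, some iterate of $T$ maps $\{J\le c'\}$ into $\{J<c\}$.*

*(c) For each neighborhood $N$ of $\mathrm{Sym}_p$ and all small $\eta>0$, the conditions $J(u)<p+\eta$ and $J(Tu)\ge p-\eta$ imply $\pi(u)\in N$.*

*Proof.* We use inverse iteration. For $u\in\Sigma$, define $w\in H^1(M)$ by
$$E(w,\phi)=E(u)\int_{\partial M}u^{q-1}\phi\qquad\text{for all }\phi\in H^1(M).$$
Then $w$ depends continuously on $u$. Testing with its negative part shows $w\ge0$, and testing with $u$ shows $E(w-u,u)=0$.

Put $\vartheta=E(w-u)/E(u)$ and $w_s=u+s(w-u)$ for $0\le s\le1$. Then
$$E(w_s)=(1+s^2\vartheta)E(u),\qquad \|w_s\|_{L^q(\partial M)}\ge\int_{\partial M}u^{q-1}w_s=\frac{E(w,w_s)}{E(u)}=1+s\vartheta .$$
So $T_su=w_s/\|w_s\|_{L^q(\partial M)}$ satisfies $E(T_su)\le E(u)/(1+s\vartheta)$. Take $T=T_1$.

Suppose that $J(u_\ell)$ is bounded and $J(u_\ell)-J(Tu_\ell)\to0$. We claim that, along a subsequence and for some integer $p\ge1$,
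$$J(u_\ell)\to p\quad\text{and}\quad \pi(u_\ell)\text{ converges to a point of }\mathrm{Sym}_p.\tag{2}$$
Indeed, $\vartheta_\ell\to0$. The functions $\tilde u_\ell=E(u_\ell)^{1/(q-2)}u_\ell$ therefore satisfy
$$I'(\tilde u_\ell)=E(u_\ell)^{1/(q-2)}E(u_\ell-w_\ell,\cdot)\to0,\qquad 2mI(\tilde u_\ell)=\int_{\partial M}\tilde u_\ell^q=S^mJ(u_\ell).$$
In Struwe's decomposition $u_\infty=0$ by assumption, so $J(u_\ell)\to p\ge1$. The nonnegative function $(\sum_i\Phi_{i,\ell})^q-\sum_i\Phi_{i,\ell}^q$ then has boundary integral tending to zero. Hence $\tilde u_\ell^q\,d\sigma\rightharpoonup S^m\sum_i\delta_{a_i}$, which proves (2).

Applying (2) to a minimizing sequence gives (a). By (2), $J-J\circ T$ has a positive lower bound on $\{c\le J\le c'\}$, which gives (b). Counterexamples to (c) with $\eta\to0$ would contradict (2). ∎

## 3. One bubble

A *chart* at $a\in\partial M$ is a smooth embedding $\Psi$ of a half-ball $\{|z|\le 2r_0,\ t\ge0\}$ into $M$, with $\Psi(0)=a$ and $\Psi^{-1}(\partial M)=\{t=0\}$. Write
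$$\Psi^*g=\Lambda^{4/(n-2)}\gamma,\qquad\det\gamma=1,\qquad\gamma=e^h .$$
The matrix $h$ is symmetric and trace-free. It depends only on $\Psi$ and the conformal class of $g$.

Call a symmetric matrix *tangential* if its last row and column vanish. Call the chart *adapted* if $h(0)=0$ and $h$ is tangential along $\{t=0\}$. In an adapted chart, the boundary measure of $\gamma$ is $dx$.

Fix a smooth radial cutoff $\chi\ge0$ that equals $1$ for $|z|\le r_0$ and is supported in $|z|<2r_0$. For an adapted chart define
$$\varphi_\varepsilon=c_\varepsilon\,(\chi v_\varepsilon/\Lambda)\circ\Psi^{-1}\in\Sigma,$$
where $c_\varepsilon=1+O(\varepsilon^m)$ is the normalizing constant. By conformal invariance, $E(\varphi_\varepsilon)=c_\varepsilon^2E_\gamma(\chi v_\varepsilon)$.

**Lemma 2.** *Let $\Psi$ be adapted and let $k\ge1$ be an integer.*

*(a) If $h=O(|z|^k)$ and $4k\ge m$, then $E(\varphi_\varepsilon)\le S+C\varepsilon^{m/2}$.*

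*(b) Suppose $2k<n-2$ and $h=t^kA+K_0(x)+O(|z|^{k+1})$. Here $A$ and $K_0$ are tangential and trace-free, $A$ is constant, and $K_0$ is a homogeneous polynomial of degree $k$ with $\operatorname{div}K_0=0$ and $K_0(x)x=0$. Then*
$$E(\varphi_\varepsilon)=S-\varepsilon^{2k}\int_{\mathbb R^n_+}\Big(\frac{k\,[(n-10)k+4]}{16m}|A|^2t^{2k-2}+\frac{c_n}4|\nabla K_0|^2\Big)v^2+O(\varepsilon^{2k+1/2}).$$

*The constants are uniform over compact smooth families of charts.*

*Proof.* Since $\det\gamma=1$, we have $\Gamma^i_{ij}=0$, and hence
$$R_\gamma=-\partial_i\partial_j\gamma^{ij}+G,\qquad G=\gamma^{ij}\Gamma^s_{il}\Gamma^l_{js}.$$
On $\{t=0\}$, adaptedness gives $\gamma^{in}=\delta^{in}$ and
$$2H_\gamma=-2\partial_i\big(\gamma^{in}/\sqrt{\gamma^{nn}}\big)=-\partial_t\gamma^{nn}.$$
Let $u$ be smooth and supported in $|z|<2r_0$. Integrate the term $-u^2\partial_i\partial_j(\gamma^{ij}-\delta^{ij})$ by parts twice. The only boundary term is $\int_{t=0}u^2\partial_t\gamma^{nn}$, which cancels the mean curvature term. In Euclidean notation,
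$$E_\gamma(u)=\int|\nabla u|^2+(\gamma^{ij}-\delta^{ij})\big(\partial_iu\,\partial_ju-c_n\partial_i\partial_j(u^2)\big)+c_nGu^2 .\tag{3}$$
Direct differentiation gives
$$\partial_iv_\varepsilon\,\partial_jv_\varepsilon-c_n\partial_i\partial_j(v_\varepsilon^2)=\frac1{2m}|\nabla v_\varepsilon|^2\delta_{ij}.\tag{4}$$
The region $|z|\ge r_0$ contributes $O(\varepsilon^{n-2})$, so
$$E(\varphi_\varepsilon)=S+\int_{|z|\le r_0}\Big(\frac{\operatorname{tr}e^{-h}-n}{2m}|\nabla v_\varepsilon|^2+c_nGv_\varepsilon^2\Big)+O(\varepsilon^{n-2}).\tag{5}$$
We will use $|z||\nabla v_\varepsilon|\le Cv_\varepsilon$ and the scaling bound
$$\int_{\mathbb R^n_+}|z|^{s-2}v_\varepsilon^2\le C\varepsilon^s\qquad(0<s<n-2).\tag{6}$$

(a) Since $\operatorname{tr}h=0$, the integrand in (5) is $O(|z|^{2k-2}v_\varepsilon^2)$. For $n\ge4$, apply (6) with $s=m/2\le2k$. For $n=3$, use $v_\varepsilon^2\le C\varepsilon|z|^{-2}$.

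(b) Put $K=t^kA+K_0$, which is tangential and divergence-free. Then
$$\operatorname{tr}e^{-h}-n=\tfrac12|K|^2+O(|z|^{2k+1}),\qquad G=\tfrac12\partial_lK_{ij}\partial_jK_{il}-\tfrac14|\nabla K|^2+O(|z|^{2k-1}).$$
By (6), the remainders contribute $O(\varepsilon^{2k+1/2})$ to (5). Extending the main terms to $\mathbb R^n_+$ costs $O(\varepsilon^{n-2})$.

We have $\partial_lK_{ij}\partial_jK_{il}=\partial_j\partial_l(K^2)_{jl}$, and only $x$-derivatives occur here. Rescaling, integrating by parts and using (4), we find that the coefficient of $\varepsilon^{2k}$ is
$$\int_{\mathbb R^n_+}\tfrac12|K\nabla v|^2-\tfrac{c_n}4|\nabla K|^2v^2 .\tag{7}$$
Since $\nabla_xv$ is parallel to $x$, we have $K\nabla v=t^kA\nabla_xv$. Also $|\nabla K|^2=k^2t^{2k-2}|A|^2+|\nabla K_0|^2$.

Let $F(t)=\int v^2\,dx=F(0)(1+t)^{3-n}$. The Fourier transform of $v$ in $x$ is $e^{-t|\xi|}\hat v(\xi,0)$, so $\int|\nabla_xv|^2dx=F''/4$. By rotational symmetry and two integrations by parts,
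$$\int\tfrac12|K\nabla v|^2=\frac{|A|^2}{8m}\int_0^\infty t^{2k}F''\,dt=\frac{k(2k-1)}{4m}|A|^2\int t^{2k-2}v^2 .$$
Substitute this in (7) and use $4(2k-1)-(n-2)k=-[(n-10)k+4]$. ∎

Lemma 1(a) says that $E(\varphi_\varepsilon)\ge S$. Therefore:

> (∗) In the situation of Lemma 2(b), if $(n-10)k+4>0$, then $A=0$ and $K_0=0$.

Fix a connected component $X$ of $\partial M$, and a conformal metric $g'$ with minimal boundary. An *equivariant family* is a family of adapted charts $\Psi_e$ at the points $a\in X$, defined on a common half-ball and depending smoothly on the $g'$-orthonormal frame $e:\mathbb R^m\to T_aX$, such that
$$\Psi_{eO}(x,t)=\Psi_e(Ox,t)\qquad\text{for all }O\in O(m).$$
The test function of $\Psi_e$ then depends only on $(a,\varepsilon)$, and does so smoothly. We call it $\varphi_{a,\varepsilon}$.

**Proposition 3.** *There is an equivariant family with $E(\varphi_{a,\varepsilon})\le S+C\varepsilon^{m/2}$ for all $a\in X$ and all small $\varepsilon$.*

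*Proof.* We use two constructions, and shrink $r_0$ finitely many times.

*Extension.* Let $\psi$ be a parametrization of $X$ near $a=\psi(0)$ with $\psi^*g'=\mathrm{Id}$ at $0$. Put
$$\lambda=(\det\psi^*g')^{1/(2m)},\qquad\Psi(x,t)=\exp^{g'}_{\psi(x)}\big(-t\lambda(x)\nu_{g'}\big).$$
On $\{t=0\}$ we have $\gamma=dt^2+\lambda^{-2}\psi^*g'$, so $\Psi$ is adapted.

*Correction of order $k\ge1$.* Compose an adapted chart with the map $z\mapsto z+\frac{t^{k+1}}{k+1}V(x)$, where $V(x)\in\mathbb R^n$. This map is the identity to first order on $\{t=0\}$, so the chart stays adapted. With $e_n=\partial_t$, the matrix $h$ changes by
$$t^k\big(V\otimes e_n+e_n\otimes V-\tfrac2nV_n\,\mathrm{Id}\big)+O\big(t^k(t+|h|)\big).$$
Suppose $h$ contains a term $t^kP(x)$ with $P$ trace-free. Choose $V_i=-P_{in}$ for $i<n$, and $V_n=-\frac n{2m}P_{nn}$. This replaces the term by $t^kA(x)$, with $A$ tangential and trace-free. The rule is $O(m)$-equivariant.

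**Step 1: $n\le9$.** Extend the geodesic normal coordinates $\exp_a\circ\, e$ of $(X,g')$. This gives an equivariant family. Since $\lambda=1+O(|x|^2)$,
$$h=tA+O(|z|^2),$$
where, up to sign, $A$ is twice the second fundamental form of $g'$ at $a$. It is tangential and trace-free.

If $n\le5$, apply Lemma 2(a) with $k=1$. If $n=6$, apply Lemma 2(b) with $k=1$: the main term vanishes and the error is $O(\varepsilon^{5/2})$. If $n\ge7$, then (∗) gives $A=0$ at every $a$. So $X$ is umbilic and $h=O(|z|^2)$. For $7\le n\le9$, Lemma 2(a) with $k=2$ now applies.

For the rest of the proof $n\ge10$, so $(n-10)k+4>0$ for every $k$.

**Step 2: $X$ is locally conformally flat.** Fix $a\in X$. For this step only, choose $g'$ so that in addition the Ricci tensor of $(X,g')$ vanishes at $a$. This is arranged by prescribing the tangential Hessian of the conformal factor at $a$ and its normal derivative along the boundary. Being umbilic and minimal, $X$ is totally geodesic.

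In geodesic normal coordinates on $X$,
$$\psi^*g'=\mathrm{Id}+K_0+O(|x|^3),\qquad (K_0)_{ij}=-\tfrac13R^X_{isjl}(a)\,x^sx^l .$$
Here $K_0$ is trace-free and divergence-free, $K_0(x)x=0$, and $\lambda=1+O(|x|^3)$. The extended chart thus has $h=K_0+t^2P+O(|z|^3)$ with $P$ constant and trace-free. After a correction of order $2$, (∗) gives $K_0=0$. So the Weyl tensor of $X$ vanishes at $a$. Since $a$ is arbitrary, the Weyl–Schouten theorem applies.

**Step 3: flattening in the normal direction.** For each frame $e$ there is a unique germ of a conformal map $\psi_e:(\mathbb R^m,0)\to(X,a)$ with $d\psi_e(0)=e$ and $d\lambda(0)=0$. Indeed, by Liouville's theorem, the conformal parametrizations near a given point arise from a fixed one by composing with a Euclidean similarity and a map
$$x\mapsto\frac{x-|x|^2y}{1-2x\cdot y+|x|^2|y|^2}.$$
This last map has differential $\mathrm{Id}$ at $0$ and dilation factor $1+2x\cdot y+O(|x|^2)$. So our conditions determine the similarity and $y$ uniquely, and smoothly in $e$. Uniqueness gives equivariance, and compactness gives a common domain.

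Extending the maps $\psi_e$ gives an equivariant family with $h=0$ on $\{t=0\}$, that is, $h=O(t)$.

Suppose we have an equivariant family with $h=O(t^k)$, where $4k<m$. Then $2k<n-2$. After a correction of order $k$,
$$h=t^kA_e(x)+O(t^{k+1}),$$
with $A_e$ tangential and trace-free. For each $x_0$, the translated chart $z\mapsto\Psi_e(z+(x_0,0))$ is adapted on a smaller half-ball, and it has $h=t^kA_e(x_0)+O(|z|^{k+1})$. By (∗), $A_e(x_0)=0$. Thus $h=O(t^{k+1})$.

After finitely many steps we reach $4k\ge m$, and Lemma 2(a) applies. ∎

## 4. Many bubbles

Let $B_p\subset\mathcal P$ be the compact set of measures supported on at most $p$ points of $X$, with $B_0=\emptyset$. For $\mu=\sum\alpha_i\delta_{a_i}$, written with distinct points and positive weights, define
$$f_\varepsilon(\mu)=\Big(\sum_i\alpha_i\varphi_{a_i,\varepsilon}^q\Big)^{1/q}\in\Sigma,\qquad \kappa(\mu)=\Big(\sum_i\alpha_i^{1-1/m}\Big)^m .$$
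By Hölder's inequality, $\kappa\le p$ on $B_p$, with equality only for $p$ equal weights. Also
$$\|\pi(f_\varepsilon(\mu))-\mu\|\le\sup_{a\in X}\|\varphi_{a,\varepsilon}^q\,d\sigma-\delta_a\|\to0\qquad(\varepsilon\to0).\tag{8}$$

**Proposition 4.** *There are $\varepsilon_0\in(0,1)$ and $C$, independent of $p$, such that $f_\varepsilon(\mu)$ is continuous in $(\varepsilon,\mu)\in(0,\varepsilon_0]\times B_p$ and satisfies there*
$$J(f_\varepsilon(\mu))\le(1+C\varepsilon^{m/2})\,\kappa(\mu),\tag{9}$$
$$J(f_\varepsilon(\mu))\le(1-\varepsilon^{m/2})\,p+\tfrac12 .\tag{10}$$

*Proof.* Write $\varphi_i=\varphi_{a_i,\varepsilon}$, $u_i=\alpha_i^{1/q}\varphi_i$ and $u=f_\varepsilon(\mu)$. Put $\theta_i=u_i/u$ where $u>0$, and $\theta_i=0$ elsewhere. Then $\sum\theta_i^q\le1$ and $\nabla u=\sum\theta_i^{q-1}\nabla u_i$.

All the $\nabla u_i$ vanish at interior zeros of $u$. Dominated convergence therefore shows that $u\in H^1$ depends continuously on $\varepsilon$, the points, and the weights in the closed simplex. Since $B_p$ is a quotient of the product of that simplex with $X^p$, continuity follows.

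By the Cauchy–Schwarz inequality, and since $q>2$,
$$|\nabla u|^2\le\sum_i\theta_i^{q-2}|\nabla u_i|^2,\qquad u^2\le\sum_iu_i^2 .$$
As $b>0$ and $2/q=1-1/m$, we obtain
$$E(u)\le\sum_i\alpha_i^{1-1/m}E_i,\qquad E_i:=E(\varphi_i)-\int_M(1-\theta_i^{q-2})|\nabla\varphi_i|^2 .$$
Proposition 3 gives $0\le E_i\le S+C\varepsilon^{m/2}$, which proves (9). Hölder's inequality gives
$$J(u)\le\sum_i(E_i/S)^m.\tag{11}$$

Order the atoms so that $\alpha_1\ge\alpha_2\ge\cdots$. Let $r\ge\varepsilon$ be small. Call the index $i$ *crowded* if $d(a_i,a_j)\le r$ for some $j<i$. The remaining atoms are $r$-separated in $X$, so there are at most $Cr^{-m}$ of them.

Let $i$ be crowded, with $j$ as above. Consider the half-annulus $r\le|z|\le2r$ in the chart at $a_i$. It lies within distance $Cr$ of $a_j$. On it, the formula for $v_\varepsilon$ gives, with uniform constants,
$$\varphi_i\asymp\varphi_j\asymp\varepsilon^{\frac{n-2}2}r^{2-n},\qquad|\nabla\varphi_i|\asymp\varepsilon^{\frac{n-2}2}r^{1-n}.$$
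Since $\alpha_j\ge\alpha_i$, we have $\theta_i^q\le\varphi_i^q/(\varphi_i^q+\varphi_j^q)\le1-c$ there, for a uniform $c>0$. Hence
$$E_i\le S+C\varepsilon^{m/2}-c\,(\varepsilon/r)^{m-1}.$$

Take $r=\rho\,\varepsilon^{\frac{m-2}{2(m-1)}}$, so that $(\varepsilon/r)^{m-1}=\rho^{1-m}\varepsilon^{m/2}$. Fix $\rho>0$ small; then $r\ge\varepsilon$ for small $\varepsilon$. For crowded indices we get $(E_i/S)^m\le1-\varepsilon^{m/2}$. For the others, $(E_i/S)^m\le1+C\varepsilon^{m/2}$. By (11),
$$J(u)\le(1-\varepsilon^{m/2})\,p+Cr^{-m}\varepsilon^{m/2}.$$
The last term equals $C\rho^{-m}\varepsilon^{\frac m{2(m-1)}}$, which is at most $\frac12$ for small $\varepsilon$. ∎

## 5. Two facts about barycenters

We use Čech (Alexander–Spanier) cohomology $\check H^*$ with coefficients in $\mathbb Z_2$, on metrizable spaces. Besides the usual axioms and products, we need three standard properties [Sp, Chapter 6]:

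- it agrees with singular cohomology on manifolds and CW complexes;
- a class on a closed subset extends to a neighborhood;
- $\check H^*(B,B')=\check H_c^*(B\setminus B')$ for compact pairs.

Fix $p\ge1$ and a point $o\in X$. The set $U=B_p\setminus B_{p-1}$ is a manifold of dimension $mp+p-1=np-1$, with the atoms and weights as local coordinates. The subset
$$Z=\{\mu\in U: o\text{ is an atom of }\mu\}$$
is a properly embedded submanifold of codimension $m$. It is connected, because configuration spaces of the connected manifold $X\setminus\{o\}$ are connected when $m\ge2$. Let $\zeta\in\check H^m(U)$ be its Poincaré dual, that is, the image of its Thom class.

**Lemma 5.** *Some class $\omega\in\check H^m(\mathrm{Sym}_p)$ agrees with $\zeta$ on $U_0=U\cap\mathrm{Sym}_p$.*

*Proof.* Let $D\subset X$ be a closed disc centered at $o$. Collapsing the complement of its interior to a point $*$ gives a map $\partial M\to \mathbb S^m=D/\partial D$. It induces a map of symmetric products $\mathrm{Sym}_p\to SP^p(\mathbb S^m)$.

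By the Dold–Thom theorem [H, §4.K], $SP^\infty(\mathbb S^m)$ is a $K(\mathbb Z,m)$ whose $\pi_m$ is generated by the sphere $\{[x,*,*,\dots]\}$. So there is a class $\iota\in\check H^m(SP^p(\mathbb S^m))$ that is nonzero on this sphere. Let $\omega$ be its pullback.

The space $SP^p(\mathbb S^m\setminus\{o\})$ is contractible, so $\iota$ lifts to a class relative to it. Hence $\omega|_{U_0}$ lifts to $\check H^m(U_0,U_0\setminus Z)$. This group is $\mathbb Z_2$ by the Thom isomorphism, since $U_0\cap Z$ is connected and has codimension $m$ in $U_0$.

Fix distinct points $a_2,\dots,a_p\in X\setminus D$, and consider the disc
$$\{\tfrac1p(\delta_x+\delta_{a_2}+\dots+\delta_{a_p}):x\in D\},$$
relative to its boundary. The lift of $\omega$ is nonzero on it, by the choice of $\iota$. So is the Thom class of $Z$, because the disc meets $Z$ once, transversally. The two classes therefore agree on $U_0$. ∎

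Let $Y=Y'\cup Y''$ be an open cover, with $\beta\in\check H^d(Y')$ and $\omega\in\check H^m(Y'')$. Define $\omega*\beta\in\check H^{d+n}(Y)$ as the image of $\beta$ under
$$\check H^d(Y')\xrightarrow{\ \partial^*\ }\check H^{d+1}(Y,Y')\xrightarrow{\ \omega\smile\ }\check H^{d+n}(Y,Y')\longrightarrow\check H^{d+n}(Y).$$
The middle arrow is defined through the excision isomorphism $\check H^*(Y,Y')=\check H^*(Y'',Y'\cap Y'')$. The operation is natural under maps that respect the covers.

**Lemma 6.** *Let $p\ge2$ and $d=n(p-1)-1$. Let $B_p=B'\cup B''$ be an open cover with $B''\subset U$, so that $B_{p-1}\subset B'$. If $\beta\in\check H^d(B')$ is nonzero on $B_{p-1}$, then $\zeta|_{B''}*\beta\ne0$ in $\check H^{np-1}(B_p)$.*

*Proof.* Put
$$\xi=\partial^*(\beta|_{B_{p-1}})\in\check H^{d+1}(B_p,B_{p-1})=\check H_c^{d+1}(U).$$
The set $L=B_p\setminus B'$ is a compact subset of $U$. The map $\check H^*(B_p,B')=\check H^*(U,U\setminus L)\to\check H^*_c(U)$ commutes with multiplication by $\zeta$. So $\zeta|_{B''}*\beta$ is the image of $\zeta\smile\xi$ under
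$$\check H_c^{np-1}(U)\to\check H^{np-1}(B_p).$$
This map is injective. Indeed, the exact sequences of the pairs $(B_j,B_{j-1})$ show inductively that $B_j$ has no cohomology above degree $nj-1$, and so $\check H^{np-2}(B_{p-1})=0$.

It remains to show that $\zeta\smile\xi\neq0$. The compact set
$$Z\cup B_{p-1}=\{s\delta_o+(1-s)\mu:\ 0\le s\le1,\ \mu\in B_{p-1}\}$$
is star-shaped about $\delta_o$. Hence $\partial^*:\check H^d(B_{p-1})\to\check H_c^{d+1}(Z)$ is injective, and $\xi|_Z\ne0$. Since $Z$ is a connected manifold of dimension $d+1$, Poincaré duality gives
$$\langle\zeta\smile\xi,[U]\rangle=\langle\xi|_Z,[Z]\rangle=1.\qquad∎$$

## 6. Proof of the Theorem

Let $W_p=\{u\in\Sigma:J(u)\le p+\frac12\}$. By (10), $f_\varepsilon$ maps $B_p$ into $W_p$ for every $p$ and every $\varepsilon\le\varepsilon_0$. For fixed $p$, varying $\varepsilon$ shows that these maps are all homotopic.

**Claim.** *For every $p\ge1$, the map $f_\varepsilon^*:\check H^{np-1}(W_p)\to\check H^{np-1}(B_p)$ is nonzero.*

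The Claim gives the contradiction. Take $\varepsilon=\varepsilon_0$, and take $p$ with $(p+1)\varepsilon_0^{m/2}\ge1$. By (10), $f_\varepsilon(B_{p+1})\subset W_p$. But $B_p$ contracts to $\delta_o$ along segments inside $B_{p+1}$. So $f_\varepsilon:B_p\to W_p$ is null-homotopic, contrary to the Claim.

*Proof of the Claim.* We use induction on $p$. The statement does not depend on $\varepsilon\le\varepsilon_0$, so at each step we may take $\varepsilon$ as small as we like.

*The covers.* Extend the class $\omega$ of Lemma 5 to the open $2\tau$-neighborhood $N$ of $\mathrm{Sym}_p$ in $\mathcal P$, for some $\tau>0$. For $0<\eta<\frac14$ put
$$Y=\{J<p+\eta\},\qquad Y'=\{u\in Y:J(Tu)<p-\eta\},\qquad Y''=Y\cap\pi^{-1}(N),$$
$$B''=\{\mu\in U:\kappa(\mu)>p-2\eta\}.$$
For small $\eta$, Lemma 1(c) gives $Y=Y'\cup Y''$. Also $B''$ lies within distance $\tau$ of $\mathrm{Sym}_p$, since its weights are uniformly close to $1/p$. Fix such an $\eta$. By Lemma 1(b), some iterate $\Theta$ of $T$ satisfies
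$$\Theta(W_p)\subset Y,\qquad\Theta(Y')\subset W_{p-1}.$$
The function $\kappa^{1/m}$ is concave in the weights, so equalizing them linearly deforms $B''$ onto $U_0$. Thus $\omega=\zeta$ on $B''$, by Lemma 5.

*The map.* By (8) and (9), we can choose $\varepsilon$ so small that $f=f_\varepsilon$ satisfies
$$J(f(\mu))<\kappa(\mu)+\eta,\qquad\|\pi(f(\mu))-\mu\|<\tau\qquad(\mu\in B_p).$$
Then
$$f(B_p)\subset Y,\qquad f(B_p\setminus B'')\subset Y',\qquad f(B'')\subset Y''.$$
So $B'=f^{-1}(Y')$ and $B''$ form an open cover of $B_p$, and $f$ respects the covers. For $\mu\in B''$, the segment from $\mu$ to $\pi(f(\mu))$ stays in $N$. Hence
$$f^*\pi^*\omega=\zeta\quad\text{on }B''.\tag{12}$$

*The induction.* We find $\beta'\in\check H^{np-1}(Y)$ with $f^*\beta'\ne0$.

If $p=1$, then $Y'=\emptyset$ by Lemma 1(a), and $B''=B_1=X$. Take $\beta'=\pi^*\omega$. By (12), $f^*\beta'$ is the Poincaré dual of a point of $X$, which is nonzero.

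If $p\ge2$, the induction hypothesis gives $\beta\in\check H^{n(p-1)-1}(W_{p-1})$ with $f^*\beta\ne0$ on $B_{p-1}$. The maps $\Theta f$ and $f$ from $B_{p-1}$ to $W_{p-1}$ are homotopic, so $f^*\Theta^*\beta\in\check H^*(B')$ is nonzero on $B_{p-1}$. Take $\beta'=(\pi^*\omega)*(\Theta^*\beta)$. By naturality, (12) and Lemma 6,
$$f^*\beta'=\zeta|_{B''}*(f^*\Theta^*\beta)\ne0 .$$

In both cases, the maps $\Theta f$ and $f$ from $B_p$ to $Y$ are homotopic. So the class $\Theta^*\beta'\in\check H^{np-1}(W_p)$ pulls back under $f$ to $f^*\beta'\ne0$. This proves the Claim.

Therefore (1) has a nonzero nonnegative solution $u$. It is smooth and positive, and $u^{4/(n-2)}g$ is scalar-flat with constant boundary mean curvature. ∎
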